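# Complete mixability of absolutely continuous distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution is $n$-completely mixable if $n$ copies of it can be coupled so that their sum is constant. R. Wang asked whether every absolutely continuous distribution on a bounded interval has this property for all large $n$. We show that it does, and we find the sample size required. Every density bounded by $M$ on an interval of length $L$ is $n$-completely mixable when $n\ge 4ML+4$, and this statement fails for each $n\le 4ML-3$. More generally, we give an explicit bound for every bounded law with a non-zero absolutely continuous part, and a version for unequal marginals. We then characterize the unbounded laws with monotone tail densities that are mixable for large $n$, and we answer Wang's question in every dimension. The approach turns the functional equation behind maximum likelihood characterizations into an inequality, and extends the associated covering argument from intervals to compact sets.

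## 1. Introduction

A problem with given marginals asks what can be said of a random vector when only the laws of its coordinates are known. One of the simplest such questions is whether the coordinates can have a constant sum. It comes in two versions:

- laws $\mu_1,\dots,\mu_n$ are *jointly mixable* if there exist random variables $X_i\sim\mu_i$ such that $X_1+\dots+X_n$ is almost surely constant;
- a law $\mu$ is *$n$-completely mixable* ($n$-CM) if this holds with $\mu_1=\dots=\mu_n=\mu$. The constant divided by $n$ is then called a *centre* of $\mu$.

For $n=2$, complete mixability is just symmetry. For $n\ge3$, no workable description is known. This paper concerns what happens as $n$ grows.

### 1.1. A brief history of mixability

Gaffke and Rüschendorf [2] proved that uniform laws are $n$-CM for all $n\ge2$. Rüschendorf and Uckelmann [12] extended this to symmetric unimodal densities. Wang and Wang [14] introduced the terminology and found the exact condition for monotone densities, and they later treated joint mixability in [15]. Puccetti, Wang and Wang [9] showed that concave densities are $n$-CM for $n\ge3$. Laws without a mean were studied by Puccetti, Rigo, Wang and Wang [8], who determined all centres of the Cauchy law.

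The closest predecessor of our work is due to Puccetti, Wang and Wang [10]. They assume nothing about shape, and prove that a density on $[a,b]$ which is everywhere at least $3/(n(b-a))$ is $n$-CM. Densities bounded away from zero are therefore mixable for large $n$. In his survey, Wang [16, Open Problem 7] asks whether the lower bound can be removed:

> Are all absolutely continuous distributions on a bounded interval $n$-CM for large enough $n$?

To our knowledge, this question has remained open.

### 1.2. Applications of mixability

A coupling with constant sum minimizes the variance of the sum, and indeed the expectation of any convex function of it. Mixability has also recently been used to study sum-free sets [3].

Its main application is to risk aggregation. The largest possible Value-at-Risk of a sum with given marginals is at most the sum of the Expected Shortfalls. Equality holds exactly when the upper tail distributions are jointly mixable; see [17] and [16, Section 1.5]. The asymptotic equivalence of the two quantities is the subject of [10]. For bounded absolutely continuous risks with a common law, Corollary 4.1 below gives equality from an explicit portfolio size onwards.

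### 1.3. Purpose of the paper

Our starting point is the treatment of maximum likelihood characterizations by Duerinckx, Ley and Swan [1]. They reduce the equality of two estimators to the equation

$$\sum_{i=1}^n h(x_i)=0\quad\text{whenever } x_1,\dots,x_n\in I\text{ and }\sum_{i=1}^n x_i=0, \tag{1.1}$$

where $I$ is an interval around the origin. They show that (1.1) forces a continuous $h$ to be linear as soon as $n\ge3$ and the zero-sum samples *cover* $I$.

By duality, mixability is a statement about the solutions of (1.1) with "$\ge0$" in place of the first "$=0$". We carry both ingredients of [1] over to this inequality. Covering is now applied to the sublevel sets of $h$. The linear solutions of (1.1) provide a free parameter, which we use to move the covered interval onto the origin.

This allows us to:

1. answer Wang's question with an explicit sample size, also for unequal marginals;
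2. determine the minimal sample size for bounded densities up to an additive constant;
3. give a necessary and sufficient condition for unbounded laws with monotone tails;
4. answer the question in $\mathbb R^d$.

The one deep result that we import is Mann's theorem on sums of sets of integers [6].

### 1.4. Outline of the paper

Section 2 contains the notation, the dual formulation and its equivalence classes. Section 3 proves the covering lemma. Sections 4, 5 and 6 treat bounded, unbounded and multivariate laws, respectively. Section 7 gives examples, and Section 8 lists what remains open.

## 2. Notations and generalities on mixability, equivalence classes

We write $|A|$ for the Lebesgue measure of a set $A$, and

$$H_n=\{(x_1,\dots,x_n): x_1+\dots+x_n=0\}.$$

Let $K_1,\dots,K_n\subset\mathbb R^d$ be compact. We call continuous functions $h_i:K_i\to\mathbb R$ *admissible* if

$$\sum_{i=1}^n h_i(x_i)\ge0\quad\text{on } H_n\cap(K_1\times\dots\times K_n). \tag{2.1}$$

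A single function $h$ is called admissible if $(h,\dots,h)$ is. The following duality goes back to Strassen [13] and Rüschendorf [11]; see also [16, Theorem 1].

**Lemma 2.1.** *Let $\mu_i$ be a probability measure on $K_i$, for $i=1,\dots,n$. There is a coupling with sum $0$ if and only if $\sum_i\int h_i\,d\mu_i\ge0$ for all admissible $(h_1,\dots,h_n)$. If all the $K_i$ coincide and all the $\mu_i$ coincide, it suffices to consider $h_1=\dots=h_n$.*

*Proof.* Necessity is clear. For sufficiency, consider the probability measures on the compact set in (2.1). Their tuples of marginals form a convex, weakly compact set. If $(\mu_1,\dots,\mu_n)$ lies outside it, the Hahn–Banach theorem gives, after adding a constant, admissible functions with $\sum_i\int h_i\,d\mu_i<0$. (If the set is empty, take $h_i=-1$.) In the homogeneous case, averaging (2.1) over cyclic permutations shows that $n^{-1}\sum_i h_i$ is admissible. ∎

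**Remark 2.1.** The laws that are $n$-CM with centre $0$ form a convex set. This set is weakly closed, because couplings with tight marginals are tight and $H_n$ is closed (see [14]). By the law of large numbers, any mixture of its elements is a weak limit of finite mixtures. The set is therefore closed under arbitrary mixtures.

Now let $d=1$. We call the tuples

$$\bigl(h_1(x)+\lambda x,\ \dots,\ h_n(x)+\lambda x\bigr),\qquad\lambda\in\mathbb R,$$

*equivalent*. Admissibility depends only on the equivalence class, and so do integrals against centred laws. The sublevel sets, however, depend on $\lambda$.

We use two measures of how spread out a law $\mu$ is. Let $f$ be the density of its absolutely continuous part, and let $Q_\mu(s)=\sup\{\mu(B):B\text{ Borel},\ |B|\le s\}$. For $\delta>0$, put

$$w_\delta(\mu)=\int_0^\delta\bigl(1-Q_\mu(s)\bigr)\,ds,\qquad J(\mu)=\iint\min\{f(x),f(y)\}\,dx\,dy .$$

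We have $w_\delta(\mu)<\delta$, since $Q_\mu(s)>0$ for $s>0$. Also, $J(\mu)>0$ unless $\mu$ is singular. If $\mu$ is uniform on a set $A$, then $J(\mu)=|A|$.

**Lemma 2.2.** *Let $\mu$ be carried by a compact interval $I$ of length $L$.*

*(a) We have $w_L(\mu)\ge J(\mu)/2$.*

*(b) If $\mu$ has a density bounded by $M$ and $\delta\ge1/M$, then $w_\delta(\mu)\ge 1/(2M)$.*

*(c) Let $k$ be continuous on $I$, and put $v(x)=|\{y\in I:k(y)\le k(x)\}|$. Then $\int\min(v,\delta)\,d\mu\ge w_\delta(\mu)$.*

*Proof.* (a) Let $f^*$ be the decreasing rearrangement of $f$ on $[0,L]$. Then $1-Q_\mu(s)\ge\int_s^Lf^*$, so $w_L(\mu)\ge\int_0^L sf^*(s)\,ds$. The quantity $J(\mu)=\int_0^\infty|\{f>t\}|^2dt$ is unchanged by rearrangement, and hence equals $2\int_0^L sf^*(s)\,ds$.

(b) This follows from $Q_\mu(s)\le\min(Ms,1)$.

(c) The set $\{v\le s\}$ is empty or is an increasing union of sublevel sets of $k$, each of measure at most $s$. It therefore has measure at most $s$, so $\mu(v>s)\ge1-Q_\mu(s)$. Integrate over $s\in[0,\delta]$. ∎

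## 3. The covering lemma

Suppose that a centred law has support with endpoints $-P^-<0<P^+$. If it is $n$-CM, each endpoint must be balanced by $n-1$ other observations. Hence

$$n\ge\left\lceil 1+\frac{\max(P^+,P^-)}{\min(P^+,P^-)}\right\rceil. \tag{3.1}$$

The right-hand side is the *minimal covering sample size* (MCSS) of [1]. In the literature on mixability, (3.1) is known as the mean condition [14].

The MCSS tells us when copies of an *interval* can balance a given observation. We need a corresponding statement for compact sets of which only the measure is known. Fix $L>0$. We call $t$ a *base point of strength $s\ge0$* of a compact set $A$ if $t\in A$ and

$$|A\cap[t,t+x]|\ge\frac{sx}{2L}\qquad\text{for all }x\in[0,L].$$

**Lemma 3.1.**

*(a) Let $A$ be a non-empty compact subset of an interval of length $L$, and let $0\le s\le|A|$. Then $A$ has a base point of strength $s$.*

*(b) Let $t_i$ be a base point of strength $s_i\le L$ of a compact set $A_i$, for $i=1,\dots,n$. If $\sum_i s_i\ge2L$, then*

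$$A_1+\dots+A_n\supset\Bigl[\sum_i t_i,\ \sum_i t_i+L\Bigr].$$

Part (a) is a rising-sun argument in the manner of F. Riesz. Part (b) is a continuous form of Mann's theorem, of the kind obtained by Macbeath [5]. Lev [4] proved related results for sets of integers. What matters for us is that the base points specify *where* the covered interval lies.

**Example 3.1.** Let $A=[0,s/2]\cup[L-s/2,L]$. The sum of $n$ copies of $A$ is a union of intervals of length $ns/2$ whose left endpoints are $L-s/2$ apart. It contains an interval of length $L$ only if $ns\ge2L-s$. So the factor $2$ in Lemma 3.1 cannot be lowered.

*Proof of Lemma 3.1.* (a) If $s=0$, any point of $A$ will do. Let $s>0$ and $A\subset[a,a+L]$, and consider

$$F(y)=|A\cap[a,y]|-\frac{s(y-a)}{2L},\qquad y\in[a,a+2L].$$

We have $F(a)=0$ and $F\ge0$ on $[a+L,a+2L]$. So $F$ attains its minimum at some $t\in[a,a+L]$. The required inequality is $F(t+x)\ge F(t)$. It shows that $A$ meets $[t,t+x]$ for every $x>0$, and hence $t\in A$.

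(b) For a set $B$ of non-negative integers containing $0$, let

$$\sigma(B)=\inf_{m\ge1}\frac{\#(B\cap[1,m])}{m}.$$

Mann's theorem [6] states that $\sigma(B+B')\ge\min\{1,\sigma(B)+\sigma(B')\}$ for any two such sets.

Fix $N\ge1$ and put $\varepsilon=L/N$. Let $B_i$ consist of $0$, of all integers greater than $N$, and of those $j\in\{1,\dots,N\}$ for which $A_i-t_i$ meets $[(j-1)\varepsilon,j\varepsilon]$. The base point inequality gives $\sigma(B_i)\ge s_i/(2L)$. Therefore $\sigma(B_1+\dots+B_n)=1$.

Every $m\in\{0,\dots,N\}$ is thus a sum $j_1+\dots+j_n$ with $j_i\in B_i$, and necessarily $j_i\le N$. It follows that $\sum_i t_i+m\varepsilon$ lies within $n\varepsilon$ of the compact set $A_1+\dots+A_n$. Let $N\to\infty$. ∎

## 4. Mixability for bounded distributions

Our first main theorem requires nothing of the shapes of the marginals. It only compares their total spread with the length of the longest support.

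**Theorem 4.1.** *Let each of the laws $\mu_1,\dots,\mu_n$ be carried by an interval of length $L$. Suppose that, for some $\delta\in(0,L]$,*

$$\sum_{i=1}^n w_\delta(\mu_i)\ge2L+2\delta. \tag{4.1}$$

*Then $\mu_1,\dots,\mu_n$ are jointly mixable. In particular, this holds if $\sum_i J(\mu_i)\ge8L$. It also holds if the $\mu_i$ have densities bounded by constants $M_i$ with*

$$\sum_{i=1}^n\frac1{M_i}\ge4L+4\max_i\frac1{M_i}.$$

*Proof.* The two particular cases follow from Lemma 2.2, with $\delta=L$ and $\delta=\max_i1/M_i$ respectively. The second choice is allowed because $M_iL\ge1$.

After translation, each $\mu_i$ is centred and carried by a compact interval $I_i\ni0$ of length $L$. Suppose that the conclusion fails. By Lemma 2.1, there are admissible functions $h_i$ on $I_i$ with

$$\sum_i\int h_i\,d\mu_i=-\eta<0.$$

Write $k_i^\lambda(x)=h_i(x)+\lambda x$. We shall attach a sign to each $\lambda$, and show that this sign can neither change nor stay constant.

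*Step 1: choices.* A *choice* for the index $i$ at $\lambda$ is a triple $(c,s,t)$ such that $s\in[0,\delta]$ and $t$ is a base point of strength $s$ of the set $\{x\in I_i:k_i^\lambda(x)\le c\}$.

This condition is closed in $(\lambda,c,s,t)$. Indeed, if $(\lambda_j,c_j)\to(\lambda,c)$ and $\varepsilon>0$, then $\{k_i^{\lambda_j}\le c_j\}\subset\{k_i^\lambda\le c+\varepsilon\}$ for large $j$. One can therefore pass to the limit in the base point inequality and then let $\varepsilon\downarrow0$.

For $\beta\ge0$, let $\psi_i(\lambda,\beta)$ be the minimum of $c-\beta s$ over all choices, and call the minimizers *$\beta$-optimal*. Only values $c\in[\min k_i^\lambda,\max k_i^\lambda]$ can be optimal, so the minimum is attained.

If $(c,s,t)$ is a choice at $\lambda$, then $(c+L|\lambda-\lambda'|,s,t)$ is a choice at $\lambda'$. Hence $\psi_i$ is Lipschitz in $(\lambda,\beta)$. Consequently, a limit of optimal choices is optimal for the limiting parameters.

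Let $x\in I_i$, and let $v$ be as in Lemma 2.2(c) for $k=k_i^\lambda$. By Lemma 3.1(a), there is a choice with $c=k_i^\lambda(x)$ and $s=\min(v(x),\delta)$. Integrating over $x$ with respect to the centred law $\mu_i$ gives

$$\psi_i(\lambda,\beta)\le\int h_i\,d\mu_i-\beta w_\delta(\mu_i). \tag{4.2}$$

*Step 2: balanced systems.* A *system* at $\lambda$ consists of one choice $(c_i,s_i,t_i)$ for each $i$. It is $\beta$-optimal if all its choices are. It is *balanced* if it is $\beta$-optimal for some $\beta\ge0$ and

$$2L\le\sum_i s_i\le2L+2\delta. \tag{4.3}$$

By (4.1) and (4.2), a balanced system satisfies

$$\sum_i c_i\le-\eta+\beta\Bigl(\sum_i s_i-\sum_i w_\delta(\mu_i)\Bigr)\le-\eta. \tag{4.4}$$

We claim that a balanced system exists at every $\lambda$. The triple $(\max k_i^\lambda,\delta,\min I_i)$ is a choice, so every $\beta$-optimal system satisfies

$$\beta\Bigl(n\delta-\sum_i s_i\Bigr)\le\sum_i\bigl(\max k_i^\lambda-\min k_i^\lambda\bigr). \tag{4.5}$$

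Moreover, $n\delta>\sum_i w_\delta(\mu_i)\ge2L+2\delta$. So for large $\beta$, every optimal system has $\sum_i s_i>2L$. For $\beta=0$, there is an optimal system with all $s_i=0$.

Consider the set of $\beta$ having an optimal system with $\sum_i s_i\le2L$, and the set of $\beta$ having one with $\sum_i s_i\ge2L$. Both are closed and non-empty, and together they cover $[0,\infty)$. Hence some $\beta$ has systems of both kinds. Pass from the first to the second by changing one index at a time. The first system met with $\sum_i s_i\ge2L$ is balanced, which proves the claim.

Inequality (4.5) also shows that the multipliers $\beta$ of balanced systems stay bounded when $\lambda$ does.

*Step 3: the sign of a system.* Call a system *cheap* if $\sum_i s_i\ge2L$ and $\sum_i c_i\le-\eta$. Balanced systems are cheap, by (4.4).

Take a cheap system and put $\tau=\sum_i t_i$. If $\tau\in[-L,0]$, then Lemma 3.1(b) gives points $x_i\in I_i$ with $\sum_i x_i=0$ and $k_i^\lambda(x_i)\le c_i$. This yields

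$$\sum_i h_i(x_i)=\sum_i k_i^\lambda(x_i)\le-\eta,$$

contrary to admissibility. So either $\tau>0$, and we call the system *positive*, or $\tau<-L$, and we call it *negative*.

Changing a single index moves $\tau$ by at most $L$. Two cheap systems that differ at only one index therefore have the same sign.

*Step 4: all balanced systems at a given $\lambda$ have the same sign.* Let $(c_i,s_i,t_i)_i$ and $(c_i',s_i',t_i')_i$ be balanced, with multipliers $\beta\le\beta'$. It suffices to pass from the first to the second, one index at a time, through cheap systems.

Suppose first that $\beta<\beta'$. Optimality gives

$$\beta(s_i'-s_i)\le c_i'-c_i\le\beta'(s_i'-s_i).$$

Hence $s_i\le s_i'$ and $c_i\le c_i'$ for all $i$. Every intermediate system is then cheap, whatever the order of the changes.

Suppose now that $\beta=\beta'$. Every intermediate system is $\beta$-optimal, so we only need to preserve (4.3). As long as the remaining increments $s_i'-s_i$ include both a positive and a negative one, use a positive one if the current total is at most $2L+\delta$, and a negative one otherwise. This preserves (4.3), because the increments are at most $\delta$ in absolute value. After that, the total moves monotonically to its final value, which also satisfies (4.3).

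*Step 5: conclusion.* We may now call each $\lambda$ positive or negative. Let $\lambda_j\to\lambda$. By Steps 1 and 2, balanced systems at $\lambda_j$ have a subsequence converging to a balanced system at $\lambda$. By Step 3, a limit of systems of one sign has that sign. So the positive and the negative $\lambda$ form two disjoint closed sets covering $\mathbb R$. We show that neither is empty, which is a contradiction.

Put $C=\sum_i\max|h_i|$. Since $k_i^\lambda(t_i)\le c_i$, every balanced system satisfies

$$\sum_i h_i(t_i)+\lambda\tau\le-\eta. \tag{4.6}$$

If $\lambda<-C/L$, this excludes $\tau<-L$. Such a $\lambda$ is therefore positive.

Suppose that all $\lambda$ are positive, and let $\lambda\to+\infty$. By (4.6), we have $0<\tau\le C/\lambda$ and $\sum_i h_i(t_i)\le-\eta$. Any limit point of $(t_1,\dots,t_n)$ then lies in $H_n$ and violates (2.1). So some $\lambda$ is negative. ∎

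Taking equal marginals answers Wang's question.

**Corollary 4.1.** *Let $\mu$ be carried by an interval of length $L$.*

*(a) If $\mu$ has a non-zero absolutely continuous part, then $\mu$ is $n$-CM for every $n\ge8L/J(\mu)$.*

*(b) If $\mu$ has a density bounded by $M$, then $\mu$ is $n$-CM for every $n\ge4ML+4$.*

The next two examples show that the bound in (b) is optimal up to an additive constant, and that the hypothesis of (a) cannot be replaced by the absence of atoms.

**Example 4.1.** Let $ML\ge1$ and $n\le4ML-3$. Put $\theta=1/2$ if $n$ is odd, and $\theta=1/2+1/(2n)$ if $n$ is even. In both cases $n\theta\in\mathbb Z+1/2$. Let $\mu$ have density $M$ on

$$[0,(1-\theta)/M]\cup[L-\theta/M,L].$$

The midpoints of the two intervals are at distance $\ell=L-1/(2M)$. For $X\sim\mu$, let $B$ be the indicator of the right-hand interval, and let $U$ be the difference between $X$ and the midpoint of its interval. Then

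$$\mathbb EB=\theta,\qquad\mathbb EU=0,\qquad\mathbb E|U|=\frac{\theta^2+(1-\theta)^2}{4M}.$$

If $n$ copies of $X$ have a constant sum, then $\sum_iU_i=\ell(n\theta-\sum_iB_i)$. This has absolute value at least $\ell/2$, so $n\,\mathbb E|U|\ge\ell/2$. For odd $n$ this reads $n\ge4ML-2$, and for even $n$ it reads $n+1/n\ge4ML-2$. Both contradict our assumption. Hence $\mu$ is not $n$-CM.

**Example 4.2.** It is classical that there are non-empty perfect sets $E\subset[0,1]$ which are linearly independent over $\mathbb Q$. Let $\mu$ be an atomless law on such a set. For given $n$ and $z$, the equation $x_1+\dots+x_n=z$ has at most one solution in $E^n$, up to permutation. So $\mu$ is not $n$-CM for any $n$.

By analogy with [1], define the *minimal necessary sample size* (MNSS) of a class of laws as the smallest $N$ such that all its members are $n$-CM for every $n\ge N$. For densities bounded by $M$ on an interval of length $L$, Corollary 4.1 and Example 4.1 give

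$$\lfloor4ML\rfloor-2\ \le\ \mathrm{MNSS}\ \le\ \lceil4ML\rceil+4. \tag{4.7}$$

The mean of such a density is at least $1/(2M)$ away from both ends of its support. Its MCSS is therefore at most $\lceil2ML\rceil$, about half of the true threshold for the class.

## 5. Mixability for unbounded distributions

For unbounded laws, condition (3.1) must be replaced by a comparison of the two tails. Because the bound in Corollary 4.1(a) is invariant under scaling, it can be applied at all scales at once.

We say that $\mu$ has *monotone tails* if, for some $R>0$, its restriction to $\{|x|>R\}$ has a density $f$ which is non-increasing on $(R,\infty)$ and non-decreasing on $(-\infty,-R)$. All unimodal laws have this property. For $X\sim\mu$ and $x,t>R$, put

$$G(t)=\mathbb P(|X|>t),\qquad f_0(x)=\min\{f(x),f(-x)\},\qquad G_0(t)=\int_t^\infty f_0 .$$

We assume no moments. The result is stated for the centre $0$; for a centre $c$, apply it to $X-c$.

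**Theorem 5.1.** *Let $\mu$ have unbounded support and monotone tails. The following are equivalent:*

*(i) $\mu$ is $n$-CM with centre $0$ for some $n$;*

*(ii) $\mu$ is $n$-CM with centre $0$ for all large $n$;*

*(iii) there is $K\ge1$ such that, for all large $t$,*

$$G(Kt)\le K\,G_0(t)\qquad\text{and}\qquad\bigl|\mathbb E[X\mathbf 1_{\{|X|\le t\}}]\bigr|\le K\,t\,G(t). \tag{5.1}$$

*Proof.* Clearly (ii) implies (i).

Assume (i), and let $X_1,\dots,X_n\sim\mu$ have sum $0$. The variable $\sum_iX_i\mathbf 1_{\{|X_i|\le t\}}$ is bounded by $nt$ and vanishes unless some $|X_i|>t$. Taking expectations gives the second inequality in (5.1), with constant $n$. (Compare the uniqueness criterion for centres in [14, Proposition 2.1].)

Let $W=\max_i|X_i|$ and $u>2nR$. If $W\in(u,2u]$, then some $X_i$ lies in $(u/n,2u]$ and some $X_j$ lies in $[-2u,-u/n)$. By monotonicity,

$$\mathbb P(u<W\le2u)\le2nu\,f_0(u/n)\le4n^2\int_{u/(2n)}^{u/n}f_0 .$$

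Summing over $u=2^{j+1}nt$, $j\ge0$, gives $G(2nt)\le4n^2G_0(t)$. So (iii) holds with $K=4n^2$.

Now assume (iii). We shall write $\mu$ as a mixture of centred bounded laws whose ratios $L/J$ are uniformly bounded.

*Step 1: setting aside a symmetric part.* For $x>R$, put $g(x)=\frac12f_0(\max(x,2R))$. This function is positive, by (5.1) and the unboundedness of the support. Let $\gamma$ be the measure with density $g(|x|)$ on $\{|x|>R\}$, and let $\nu=\mu-\gamma$. Then $\nu\ge\mu/2$ and $\nu\ge\gamma$. Put

$$T(t)=\nu(|x|>t),\qquad T_0(t)=\int_t^\infty g,\qquad m^\pm(t)=\int_{|x|\le t}\max(\pm x,0)\,d\nu(x).$$

Note that $T_0\le T$. After doubling $K$, there is $t_0\ge2R$ such that, for $t\ge t_0$,

$$T(Kt)\le KT_0(t),\qquad|m^+(t)-m^-(t)|\le KtT(t). \tag{5.2}$$

Suppose that one of $m^\pm(\infty)$ is finite. Then $T_0$ is integrable at infinity, hence so is $T$, and so $tT(t)\to0$. In every case, therefore, $m^+(\infty)$ and $m^-(\infty)$ have a common value $m\in(0,\infty]$.

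*Step 2: two-point laws.* We use the classical decomposition into centred two-point laws (see [7]). For $u\in(0,m)$, let $x^\pm(u)=\inf\{t:m^\pm(t)\ge u\}$. Then

$$\nu=\nu(\{0\})\,\delta_0+\int_0^m\Bigl(\frac{\delta_{x^+(u)}}{x^+(u)}+\frac{\delta_{-x^-(u)}}{x^-(u)}\Bigr)du,$$

where $\delta_x$ is the unit mass at $x$. After normalization, this reads $\nu=\int\pi_u\,S(du)$. Here $S$ is a finite measure on $[0,m)$, each $\pi_u$ is a centred law, and $\pi_0=\delta_0$. Let $V(u)=\max\{x^+(u),x^-(u)\}$ and $V(0)=0$.

Put $\Lambda=K\exp(2K^3)$. We claim that, for large $t$,

$$S(V>t)\le5K^3\Lambda\,T(t/\Lambda). \tag{5.3}$$

By symmetry, assume that $m^+(t)\le m^-(t)$. For large $t$ we have $m^+(t)>m^-(t_0)$, so by continuity there is $s\in(t_0,t]$ with $m^-(s)=m^+(t)$. Since $V(u)>t$ exactly when $u>m^+(t)$,

$$S(V>t)=\nu(t,\infty)+\nu(-\infty,-s).$$

If $t\le\Lambda s$, this is at most $T(s)\le T(t/\Lambda)$, and (5.3) holds.

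Suppose that $t>\Lambda s$, and put $\Phi=\int_s^txg(x)\,dx$. For $r\in[s,t]$, we have

$$\Phi\le[m^-(r)-m^-(s)]+[m^+(t)-m^+(r)]=m^-(r)-m^+(r)\le KrT(r). \tag{5.4}$$

For $r\in[Ks,\Lambda s]$, it follows from (5.2) that

$$\frac{\Phi}{Kr}\le T(r)\le K\int_{r/K}^tg+KT(t).$$

Integrating over this range of $r$ gives $2K^2\Phi\le K^2\Phi+K\Lambda sT(t)$. Hence $\Phi\le\Lambda sT(t)$, and therefore

$$T(Ks)\le KT_0(s)\le K\bigl(\Phi/s+T(t)\bigr)\le2K\Lambda T(t).$$

Taking $r=Ks$ in (5.4), we also get

$$s\,\nu[-Ks,-s)\le m^-(Ks)-m^-(s)\le K^2s\,T(Ks).$$

So $\nu(-\infty,-s)\le(K^2+1)T(Ks)\le4K^3\Lambda T(t)$. This proves (5.3).

*Step 3: reassembling.* Let $U_y$ be the uniform law on $\{R<|x|<y\}$. The function $g$ is non-increasing, and it is constant on $(R,2R]$. Hence $\gamma=\int U_y\,\Pi(dy)$ for a finite measure $\Pi$ on $[2R,\infty)$, and

$$\Pi(t,\infty)\ge\gamma(|x|>t)\ge T_0(t)>0.$$

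By (5.2) and (5.3), there are $C\ge1$ and $t_1\ge t_0$ such that

$$S(V>Ct)\le C\,\Pi(t,\infty)\qquad\text{for }t\ge t_1.$$

Enlarge $C$ so that the total mass of $S$ is at most $C\,\Pi(t_1,\infty)$. Add to $S$ an auxiliary atom with $V=0$ so that these two masses become equal. Then $V/C$ under $S$ is stochastically dominated by the restriction of $C\Pi$ to $(t_1,\infty)$.

Couple the two measures monotonically and discard the auxiliary atom. We obtain a measure $\Gamma(du,dy)$ whose first marginal is $S$, whose second marginal is at most $C\Pi$, and for which $V(u)\le Cy$ almost everywhere. Thus, for some measure $\Pi'\le\Pi$,

$$\mu=\int\bigl(\pi_u+C^{-1}U_y\bigr)\,\Gamma(du,dy)+\int U_y\,\Pi'(dy).$$

After normalization, each integrand is a centred law carried by $[-Cy,Cy]$, with

$$J\ge\frac{2(y-R)}{C+1}\ge\frac{y}{C+1}.$$

By Corollary 4.1(a), all these laws are $n$-CM with centre $0$ for $n\ge16C(C+1)$. By Remark 2.1, so is $\mu$. ∎

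## 6. Mixability for multivariate distributions

Lemma 3.1 relies on the order of the real line. In higher dimension, we obtain the covering from convolution powers instead, and we lose the explicit bound.

**Theorem 6.1.** *Let $\mu$ be a compactly supported law on $\mathbb R^d$ with a non-zero absolutely continuous part. Then $\mu$ is $n$-CM for all large $n$.*

*Proof.* Assume that $\mu$ is centred. Let $K$ be its support and $D$ the diameter of $K$. Since $\mu$ is not carried by a hyperplane, $0$ is interior to the convex hull of $K$.

We use the following rounding fact, of Shapley–Folkman type. If $z$ lies in the convex hull of a set $E\subset K$, then for every $N\ge0$ there are $N$ points of $E$ whose sum is within $dD$ of $Nz$. To see this, write $z=\sum_{j=0}^d\theta_je_j$ as a convex combination of points of $E$. Take $\lfloor N\theta_j\rfloor$ copies of each $e_j$, and complete the list with at most $d$ copies of $e_0$.

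*Step 1: covering.* We show that some convolution power $\mu^{*k}$ dominates a positive multiple of Lebesgue measure on the ball $B(0,dD+1)$.

The law $\mu$ dominates a non-zero measure with bounded density. The convolution square of that density is continuous and non-zero. So $\mu^{*2}$ dominates a positive multiple of Lebesgue measure on some ball $B(v,r)$, and $\mu^{*2j}$ does so on $B(jv,jr/2)$.

Fix $j$ with $jr/2\ge2dD+2$. Then fix $N$ such that $-jv/N$ lies in the convex hull of $K$. By the rounding fact, $\mu^{*N}$ gives positive mass to $B(-jv,dD+1)$. Hence $k=2j+N$ has the required property.

In particular, there is $C\ge1$ such that the uniform law on $B(z,1)$ is at most $C\mu^{*k}$ whenever $\|z\|\le dD$.

*Step 2: choosing a representative.* Let $n\ge2kC$, and let $h$ be admissible on $K$. Let $\ell$ be an affine function supporting the lower convex envelope of $h$ at $0$, and put $g=h-\ell$. Then $g\ge0$, and $0$ lies in the convex hull of $\{g=0\}$. Moreover,

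$$\sum_i g(x_i)\ge-n\ell(0)\qquad\text{on }H_n\cap K^n. \tag{6.1}$$

Choose $n-2k$ zeros of $g$ whose sum $z$ satisfies $\|z\|\le dD$. Let $Z$ be uniform on $B(0,1)$. Draw $k$ points from $\mu^{\otimes k}$ conditioned to have sum $Z$, and $k$ more conditioned to have sum $-z-Z$. By Step 1, the law of each block is at most $C\mu^{\otimes k}$.

These $n$ points have sum $0$. Taking expectations in (6.1) gives

$$-n\ell(0)\le2kC\int g\,d\mu\le n\int g\,d\mu .$$

Hence $\int h\,d\mu=\int g\,d\mu+\ell(0)\ge0$, and Lemma 2.1 applies. ∎

## 7. Examples

We now apply the preceding results to some standard families.

### 7.1. Uniform distributions on measurable sets

Let $A\subset\mathbb R$ be a bounded Borel set with $|A|>0$. The uniform law on $A$ is $n$-CM for every

$$n\ge\frac{4\operatorname{diam}(A)}{|A|}+4 .$$

The set need not contain an interval. For any subset of $[0,1]$ of measure $1/2$, every $n\ge12$ works.

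### 7.2. The beta distribution

By Corollary 4.1(a), every beta law is $n$-CM for large $n$. For instance, the density $30x(1-x)^4$ is not symmetric, monotone, concave or bounded away from zero. Its maximum is below $2.5$, so it is $n$-CM for $n\ge14$. Its MCSS is $4$.

### 7.3. The skew-normal and Gumbel distributions

Consider an unbounded log-concave law, centred at its mean. For large $t$ we have $\int_t^\infty G=O(G(t))$. The second condition in (5.1) then holds automatically, because

$$\bigl|\mathbb E[X\mathbf 1_{\{|X|\le t\}}]\bigr|\le tG(t)+\int_t^\infty G .$$

For a skew-normal density, $-\log f(x)$ is of order $x^2$ in both tails, so the first condition holds too. Every skew-normal law is therefore $n$-CM for large $n$.

The Gumbel law has one exponential tail and one doubly exponential tail. The first condition fails, and the law is not $n$-CM for any $n$.

### 7.4. Stable distributions

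A stable law with index $\alpha\in(0,2)$ and skewness $\beta\in[-1,1]$ is unimodal [18]. Its density satisfies $x^{1+\alpha}f(\pm x)\to a(1\pm\beta)$ as $x\to\infty$, for some $a>0$. The first condition in (5.1) thus holds exactly when $|\beta|<1$. In that case, the second condition gives the following.

- If $\alpha>1$, the law is $n$-CM for large $n$, with its mean as centre.
- If $\alpha<1$, or if $\alpha=1$ and $\beta=0$, each real number is a centre once $n$ is large enough. For the Cauchy law, this agrees with [8].
- If $\alpha=1$ and $\beta\ne0$, the truncated mean is of order $\log t$ while $tG(t)$ stays bounded. The law is then not $n$-CM for any $n$.

## 8. Discussion and open problems

Corollary 4.1 and Theorem 6.1 settle Wang's question in every dimension. Three related questions are not resolved here.

The first concerns the constants. The bounds (4.7) leave a gap of a few units. The best constant in Corollary 4.1(a) lies between $4$ and $8$, because $J=1/M$ in Example 4.1. Our loss comes from the term $2\delta$ in (4.1), which allows the indices to be changed one at a time. For densities bounded below, our general bound requires $f\ge8/(nL)$, so it does not supersede the constant $3$ of [10].

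The second concerns the dimension. Theorem 6.1 gives no usable value of $n$. A bound in terms of the supremum of the density and the volume of the convex hull of the support would call for a multivariate substitute for Lemma 3.1.

The third concerns less regular laws. Singular laws may or may not be mixable, as symmetric laws and Example 4.2 show, and we know of no criterion that separates the two cases. Nor do we know how (5.1) should be modified when the tails are not monotone.

## References

[1] Duerinckx, M., Ley, C. and Swan, Y. (2014). Maximum likelihood characterization of distributions. *Bernoulli* **20**, 775–802.

[2] Gaffke, N. and Rüschendorf, L. (1981). On a class of extremal problems in statistics. *Math. Operationsforsch. Statist. Ser. Optim.* **12**, 123–135.

[3] Keevash, P. and Lim, J. (2026). On the largest sum-free subset of the lattice cube. arXiv:2605.00816.

[4] Lev, V. F. (2010). Consecutive integers in high-multiplicity sumsets. *Acta Math. Hungar.* **129**, 245–253.

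[5] Macbeath, A. M. (1961). On measure of sum-sets III. The continuous $\alpha$–$\beta$ theorem. *Proc. Edinburgh Math. Soc.* **12**, 209–211.

[6] Mann, H. B. (1942). A proof of the fundamental theorem on the density of sums of sets of positive integers. *Ann. of Math.* **43**, 523–527.

[7] Pinelis, I. (2009). Optimal two-value zero-mean disintegration of zero-mean random variables. *Electron. J. Probab.* **14**, 663–727.

[8] Puccetti, G., Rigo, P., Wang, B. and Wang, R. (2019). Centers of probability measures without the mean. *J. Theoret. Probab.* **32**, 1482–1501.

[9] Puccetti, G., Wang, B. and Wang, R. (2012). Advances in complete mixability. *J. Appl. Probab.* **49**, 430–440.

[10] Puccetti, G., Wang, B. and Wang, R. (2013). Complete mixability and asymptotic equivalence of worst-possible VaR and ES estimates. *Insurance Math. Econom.* **53**, 821–828.

[11] Rüschendorf, L. (1982). Random variables with maximum sums. *Adv. in Appl. Probab.* **14**, 623–632.

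[12] Rüschendorf, L. and Uckelmann, L. (2002). Variance minimization and random variables with constant sum. In *Distributions with Given Marginals and Statistical Modelling*, 211–222. Kluwer.

[13] Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* **36**, 423–439.

[14] Wang, B. and Wang, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. *J. Multivariate Anal.* **102**, 1344–1360.

[15] Wang, B. and Wang, R. (2016). Joint mixability. *Math. Oper. Res.* **41**, 808–826.

[16] Wang, R. (2015). Current open questions in complete mixability. *Probab. Surv.* **12**, 13–32. Numbering as in arXiv:1411.6190.

[17] Wang, R., Peng, L. and Yang, J. (2013). Bounds for the sum of dependent risks and worst Value-at-Risk with monotone marginal densities. *Finance Stoch.* **17**, 395–417.

[18] Yamazato, M. (1978). Unimodality of infinitely divisible distribution functions of class L. *Ann. Probab.* **6**, 523–531.
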